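\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}S}
\newcommand{\e}{\varepsilon}

\title[A short proof of the splitting of Neumann eigenvalues]{A short proof of the splitting of Neumann eigenvalues\\ in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felli, Liverani and Ognibene proved that removing a small ball from a bounded Lipschitz domain of $\R^N$ splits a multiple Neumann eigenvalue, provided the center of the ball avoids a relatively closed set of Hausdorff dimension at most $N-1$. We give a short self-contained proof of this theorem, the same in every dimension $N\geq2$. It consists of one barrier for the maximum principle, Green's formula with a dipole, and one integration by parts. The first-order expansion of the eigenvalues follows as a by-product.
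\end{abstract}

\maketitle

\section{Introduction}

\noindent
Cutting a small hole in a domain is one of the simplest singular perturbations of the Laplacian. Under Neumann conditions, the convergence of the spectrum as the hole shrinks goes back to Rauch and Taylor \cite{RT}. Ozawa \cite{Oz} found the first correction to a simple eigenvalue for a circular hole in the plane. More general holes and multiple eigenvalues were later treated by constructing approximate eigenfunctions, see \cite{MNP,NS,BLMN} and, for higher-dimensional manifolds, \cite{HLWZ}. A variational approach, based on a boundary torsional rigidity, was developed in \cite{FLO1}.

An expansion does not by itself tell whether a multiple eigenvalue splits, since the corrections to all its branches could coincide. For regular perturbations, generic simplicity is a classical result of Micheletti \cite{Mic} and Uhlenbeck \cite{Uhl}. For small Dirichlet holes, splitting is studied in \cite{Flu} and, through pointwise estimates of the eigenfunctions, in \cite{AGL}. The Neumann case was settled for spherical holes by Felli, Liverani and Ognibene \cite{FLO2}. The purpose of this note is to give an elementary proof of their main theorem.

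\subsection{Main Results}
Let $N\geq2$ and let $\Omega\subset\R^N$ be a bounded connected open set with Lipschitz boundary. The problem
\begin{equation}\label{eq:problem}
-\Delta\varphi+\varphi=\lambda\varphi\quad\text{in }\Omega,
\qquad \partial_\nu\varphi=0\quad\text{on }\partial\Omega,
\end{equation}
understood in the weak sense, has eigenvalues $1=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ and corresponding real $L^2(\Omega)$-orthonormal eigenfunctions $\varphi_0,\varphi_1,\dots$. Fix $n,m\geq1$ with
\[
\lambda_{n-1}<\lambda_n=\dots=\lambda_{n+m-1}<\lambda_{n+m}.
\]
Let $E$ be the $m$-dimensional eigenspace of $\lambda_n$, and put $\mu:=\lambda_n-1>0$. For $x\in\Omega$ and $u,v\in E$, define
\begin{equation}\label{eq:B}
\mathcal B_x(u,v):=\omega_N\Big(\frac{N}{N-1}\,\nabla u(x)\cdot\nabla v(x)-\mu\,u(x)v(x)\Big),
\end{equation}
where $\omega_N$ is the volume of the unit ball. Given $x_0\in\Omega$ and $0<\e<\operatorname{dist}(x_0,\partial\Omega)$, we write $\lambda_0^\e\leq\lambda_1^\e\leq\cdots$ for the eigenvalues of the same Neumann problem in
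\[
\Omega_\e:=\Omega\setminus\overline{B_\e(x_0)}.
\]
The following is \cite[Theorem 1.1]{FLO2}, with the exceptional set written out.

\begin{theorem}\label{thm:main}
Assume $m>1$. The set
\[
\Gamma:=\{x\in\Omega:\ \mathcal B_x(\varphi_n,\varphi_{n+1})=0\}
\]
is relatively closed in $\Omega$ and has Hausdorff dimension at most $N-1$. To each $x_0\in\Omega\setminus\Gamma$ there corresponds $\e_{\rm s}>0$ such that, whenever $0<\e<\e_{\rm s}$, each of $\lambda_n^\e,\dots,\lambda_{n+m-1}^\e$ has multiplicity less than $m$.
\end{theorem}

In particular, a double eigenvalue splits into two simple ones if $x_0\notin\Gamma$. A few more lines give the expansion of \cite[Corollary 1.7]{FLO2}, although our proof of Theorem \ref{thm:main} does not pass through it.

\begin{proposition}\label{prop:expansion}
Let $x_0\in\Omega$, and let $\gamma_1\geq\dots\geq\gamma_m$ be the eigenvalues of $\mathcal B_{x_0}$ on $E$ with respect to the scalar product of $L^2(\Omega)$. Then
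\[
\lambda_{n+i-1}^\e=\lambda_n-\gamma_i\e^N+o(\e^N)\quad\text{as }\e\to0,\qquad i=1,\dots,m.
\]
\end{proposition}

The paper \cite{FLO2} also contains expansions for non-spherical holes when $N\geq3$. These are separate results, which we neither use nor reprove.

\subsection{Strategy of Proof}
In \cite{FLO2} the expansion comes first. It is derived from Colin de Verdi\`ere's lemma on small eigenvalues, uniform extension operators, and the analysis of torsion functions in \cite{FLO1}, which proceeds by blow-up for $N\geq3$ and by a separate computation for $N=2$. The same tools also serve there for holes of general shape.

For a ball, one can work with the true eigenfunctions instead of approximate ones. The barrier $|x-x_0|$ shows that they converge uniformly up to the boundary of the hole (Lemma \ref{lem:compact}). No rate of convergence is needed: uniform convergence already allows us to pass to the limit in Green's formula, and this produces $\mathcal B_{x_0}$ (Proposition \ref{prop:green}). Pairing a perturbed eigenfunction with an unperturbed one is a classical device, see e.g.\ \cite{WK}. The cut-off dipole used in this step is also familiar. It enters the approximate eigenfunctions of \cite{NS,BLMN}, whereas here it is only a test function.

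From \cite{FLO2} we take the idea of using analyticity to reduce the bound on $\Gamma$ to the impossibility of the identity $\nabla u\cdot\nabla v\equiv\frac{N-1}{N}\mu uv$. There the identity is excluded by showing that $uv$ would be an eigenfunction and comparing it with the ground state of a mixed problem on a nodal domain of $u$, with a further argument for $N=2$. We exclude it by testing the equation of $u$ with $uv^2$ (Lemma \ref{lem:nonzero}).

\subsection{Notation}
When $x_0$ is fixed, we translate it to the origin and use the following conventions:
\begin{itemize}
\item $B_\rho:=B_\rho(0)$, and $R\in(0,1]$ is such that $\overline{B_R}\subset\Omega$;
\item $r:=|x|$, $\theta:=x/r$ and $\partial_r:=\theta\cdot\nabla$;
\item a function is \emph{normalized} if it has norm one in $L^2$ of its domain.
\end{itemize}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} establishes the convergence of eigenfunctions and eigenvalues. Section \ref{sec:asympt} contains the limit of Green's formula and the proof of Proposition \ref{prop:expansion}. Theorem \ref{thm:main} is proved in Section \ref{sec:split}.

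\section{Preliminaries}\label{sec:prelim}

\noindent
Besides Rellich's theorem, the min--max principle and the weak maximum principle, we use only standard regularity theory. Eigenfunctions are real analytic in the interior and satisfy the usual interior estimates. Those of $\Omega_\e$ are smooth up to the sphere $\partial B_\e$, where the Neumann condition holds classically. Finally, every Neumann eigenfunction of a bounded Lipschitz domain is bounded, see \cite[Section 2.4]{Dav} or \cite{Win}. The last fact is needed only in Lemma \ref{lem:nonzero}.

\begin{lemma}\label{lem:compact}
For a sequence $\e\to0$, let $u_\e$ be a normalized eigenfunction of $\Omega_\e$ with eigenvalue $1+\mu_\e$, and assume that $\mu_\e$ is bounded. Then, along a subsequence, $\mu_\e$ converges to some $\mu_*$, and there is a normalized eigenfunction $u$ of $\Omega$ with eigenvalue $1+\mu_*$ such that $z_\e:=u_\e-u$ satisfies
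\begin{equation}\label{eq:conv}
\|z_\e\|_{L^2(\Omega_\e)}\to0
\qquad\text{and}\qquad
\sup_{B_R\setminus B_\e}|z_\e|\to0.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: away from the hole.}
The norms $\|u_\e\|_{H^1(\Omega_\e)}^2=1+\mu_\e$ are bounded. By Rellich's theorem and a diagonal argument, we may assume that $\mu_\e\to\mu_*$ and that, for every $\rho\in(0,R]$, $u_\e\to u$ weakly in $H^1(\Omega_\rho)$ and strongly in $L^2(\Omega_\rho)$. The limit belongs to $H^1(\Omega\setminus\{0\})$, which equals $H^1(\Omega)$ because $N\geq2$. By interior estimates, the convergence is locally uniform in $\Omega\setminus\{0\}$. For $\phi\in H^1(\Omega)$ and $\e<\rho$, the equation of $u_\e$ gives
\[
\Big|\int_{\Omega_\rho}(\nabla u_\e\cdot\nabla\phi-\mu_\e u_\e\phi)\dx\Big|
=\Big|\int_{B_\rho\setminus B_\e}(\nabla u_\e\cdot\nabla\phi-\mu_\e u_\e\phi)\dx\Big|
\leq C\|\phi\|_{H^1(B_\rho)},
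\]
with $C$ independent of $\e$ and $\rho$. Letting $\e\to0$ and then $\rho\to0$, we see that $u$ solves \eqref{eq:problem} with $\lambda=1+\mu_*$. In particular, $u$ is smooth in $\Omega$.

\smallskip\noindent\textbf{Step 2: near the hole.}
We have
\begin{equation}\label{eq:z}
-\Delta z_\e=\mu_\e z_\e+(\mu_\e-\mu_*)u\quad\text{in }\Omega_\e,
\qquad
\partial_r z_\e=-\partial_r u\quad\text{on }\partial B_\e.
\end{equation}
Hence there is $K>0$, independent of $\e$, such that $|\Delta z_\e|\leq K(|z_\e|+1)$ in $B_R\setminus\overline{B_\e}$ and $|\partial_r z_\e|<K$ on $\partial B_\e$. Fix $0<\rho\leq\min\{R,\frac1{2K}\}$. For $\e<\rho$, let $M_\e$ be the maximum of $|z_\e|$ on the annulus $\{\e\leq r\leq\rho\}$. There $\Delta r=(N-1)/r\geq1$, so the two functions
\[
\pm z_\e+K(M_\e+1)\,r
\]
are subharmonic in the annulus. Their radial derivatives are strictly positive on $\partial B_\e$, so their maxima are not attained there. By the maximum principle they are attained on $\partial B_\rho$, whence
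\[
M_\e\leq\max_{\partial B_\rho}|z_\e|+K\rho\,(M_\e+1),
\qquad\text{and so}\qquad
M_\e\leq2\max_{\partial B_\rho}|z_\e|+2K\rho.
\]
By Step 1, $z_\e\to0$ uniformly on $\{\rho\leq r\leq R\}$. Therefore $\limsup_{\e\to0}\sup_{B_R\setminus B_\e}|z_\e|\leq2K\rho$. As $\rho$ is arbitrarily small, the second limit in \eqref{eq:conv} follows. Together with the convergence in $L^2(\Omega_R)$, it implies the first one, and hence $\|u\|_{L^2(\Omega)}=1$.
\end{proof}

By \eqref{eq:conv}, scalar products in $L^2(\Omega_\e)$ converge to the scalar products of the limits in $L^2(\Omega)$. The stability of the spectrum, known from \cite{RT}, is a quick consequence.

\begin{corollary}\label{cor:stability}
For every $k$, $\lambda_k^\e\to\lambda_k$ as $\e\to0$.
\end{corollary}

\begin{proof}
The min--max principle, with the restrictions of $\varphi_0,\dots,\varphi_k$ as trial functions, gives $\limsup\lambda_k^\e\leq\lambda_k$. Now take a sequence along which $\lambda_k^\e\to\ell:=\liminf\lambda_k^\e$, and apply Lemma \ref{lem:compact} to orthonormal eigenfunctions for $\lambda_0^\e,\dots,\lambda_k^\e$. The limits are $k+1$ orthonormal eigenfunctions of $\Omega$ with eigenvalues at most $\ell$. Thus $\lambda_k\leq\ell$.
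\end{proof}

\section{Asymptotics of multiple eigenvalues}\label{sec:asympt}

\begin{proposition}\label{prop:green}
Let $u_\e$ converge to $u$ as in Lemma \ref{lem:compact}, with $\mu_*=\mu$. Then
\begin{equation}\label{eq:green}
\frac{\mu-\mu_\e}{\e^N}\int_{\Omega_\e}u_\e v\dx\ \longrightarrow\ \mathcal B_{x_0}(u,v)
\qquad\text{for every }v\in E.
\end{equation}
\end{proposition}

\begin{proof}
Put $a:=\nabla u(0)$ and $b:=\nabla v(0)$. In $\Omega_\e$, the function $v$ solves $-\Delta v=\mu v$ weakly, with Neumann data $0$ on $\partial\Omega$ and $-\partial_rv$ on $\partial B_\e$. Test this equation with $u_\e$, test that of $u_\e$ with $v$, and subtract:
\[
(\mu-\mu_\e)\int_{\Omega_\e}u_\e v\dx=\int_{\partial B_\e}u_\e\,\partial_rv\ds.
\]
The sphere $\partial B_\e$ has area $N\omega_N\e^{N-1}$. On it, $\partial_rv=b\cdot\theta+O(\e)$ and $z_\e=o(1)$ uniformly. Writing $u_\e=u+z_\e$, we obtain
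\begin{equation}\label{eq:two-terms}
(\mu-\mu_\e)\int_{\Omega_\e}u_\e v\dx
=\int_{\partial B_\e}u\,\partial_rv\ds+\int_{\partial B_\e}z_\e\,(b\cdot\theta)\ds+o(\e^N).
\end{equation}
For the first term on the right, the divergence theorem gives
\begin{equation}\label{eq:first}
\e^{-N}\int_{\partial B_\e}u\,\partial_rv\ds
=\e^{-N}\int_{B_\e}(\nabla u\cdot\nabla v-\mu uv)\dx
\longrightarrow\omega_N\big(a\cdot b-\mu\,u(0)v(0)\big).
\end{equation}

For the second term, take $\chi\in C_c^\infty(B_R)$ equal to $1$ near the origin, and let
\[
h:=\chi\,\frac{b\cdot x}{|x|^N}=\chi\,r^{1-N}\,b\cdot\theta.
\]
This function is integrable, and it is harmonic in a punctured neighborhood of the origin, so $\Delta h$ is bounded in $B_R\setminus\{0\}$. By \eqref{eq:conv} and \eqref{eq:z}, both $z_\e$ and $\Delta z_\e$ tend to $0$ uniformly in $B_R\setminus\overline{B_\e}$. Green's formula and the boundary condition in \eqref{eq:z} therefore yield
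\begin{align*}
o(1)&=\int_{B_R\setminus B_\e}(z_\e\Delta h-h\Delta z_\e)\dx
=\int_{\partial B_\e}(h\,\partial_rz_\e-z_\e\,\partial_rh)\ds\\
&=-\e^{1-N}\int_{\partial B_\e}(\nabla u\cdot\theta)(b\cdot\theta)\ds
+(N-1)\,\e^{-N}\int_{\partial B_\e}z_\e\,(b\cdot\theta)\ds.
\end{align*}
Since $\int_{\partial B_1}(a\cdot\theta)(b\cdot\theta)\ds=\omega_N\,a\cdot b$, it follows that
\begin{equation}\label{eq:second}
\e^{-N}\int_{\partial B_\e}z_\e\,(b\cdot\theta)\ds\longrightarrow\frac{\omega_N}{N-1}\,a\cdot b.
\end{equation}
Inserting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:two-terms} gives \eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
Put $t_i^\e:=\e^{-N}(\lambda_n-\lambda_{n+i-1}^\e)$ and choose orthonormal eigenfunctions $u_{i,\e}$ for $\lambda_{n+i-1}^\e$, $i=1,\dots,m$. By Lemma \ref{lem:compact} and Corollary \ref{cor:stability}, every sequence $\e\to0$ has a subsequence along which they converge to an orthonormal basis $u_1,\dots,u_m$ of $E$. By \eqref{eq:green},
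\[
t_i^\e\,\big(\delta_{ij}+o(1)\big)\longrightarrow\mathcal B_{x_0}(u_i,u_j).
\]
The case $j=i$ shows that $t_i^\e\to\mathcal B_{x_0}(u_i,u_i)$. The case $j\neq i$ then shows that the basis diagonalizes $\mathcal B_{x_0}$. Since $t_1^\e\geq\dots\geq t_m^\e$, the limit of $t_i^\e$ is $\gamma_i$, whatever the subsequence.
\end{proof}

\section{Splitting of multiple eigenvalues}\label{sec:split}

\begin{lemma}\label{lem:nonzero}
If $u,v\in E\setminus\{0\}$, the function $x\mapsto\mathcal B_x(u,v)$ is not identically zero in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $\nabla u\cdot\nabla v=\frac{N-1}{N}\mu uv$ in $\Omega$. Since $u$ and $v$ are bounded, $uv^2\in H^1(\Omega)$. Testing the equation of $u$ with $uv^2$, we find
\[
\int_\Omega v^2|\nabla u|^2\dx
=\mu\int_\Omega u^2v^2\dx-2\int_\Omega uv\,\nabla u\cdot\nabla v\dx
=-\frac{N-2}{N}\,\mu\int_\Omega u^2v^2\dx\leq0.
\]
Hence $\nabla u=0$ on the nonempty open set $\{v\neq0\}$, and so $u=-\Delta u/\mu=0$ there. By analyticity $u\equiv0$, a contradiction.
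\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $g(x):=\mathcal B_x(\varphi_n,\varphi_{n+1})$ is analytic in the connected set $\Omega$, so its zero set $\Gamma$ is relatively closed. By Lemma \ref{lem:nonzero}, $g$ vanishes to finite order at each point of $\Gamma$. Thus $\Gamma$ is covered by the countably many smooth hypersurfaces $\{\partial^\alpha g=0,\ \nabla\partial^\alpha g\neq0\}$, where $\alpha$ is a multi-index, and its Hausdorff dimension is at most $N-1$. (This argument is standard, see \cite{Mit}.)

Now let $x_0\in\Omega$ be a point for which no $\e_{\rm s}$ exists. Then there are $i\in\{1,\dots,m\}$ and a sequence $\e\to0$ along which $\lambda_{n+i-1}^\e$ has multiplicity at least $m$. Its eigenspace therefore contains a normalized $u_\e$ that is orthogonal in $L^2(\Omega_\e)$ to the $m-1$ functions $\varphi_{n+1},\dots,\varphi_{n+m-1}$. By Lemma \ref{lem:compact} and Corollary \ref{cor:stability}, a subsequence of $u_\e$ converges to a normalized $u\in E$. This limit is orthogonal to the same functions, so $u=\pm\varphi_n$. For $v=\varphi_{n+1}$, the left-hand side of \eqref{eq:green} is zero. Hence $\mathcal B_{x_0}(\varphi_n,\varphi_{n+1})=0$, that is, $x_0\in\Gamma$.
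\end{proof}

\end{document}
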